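\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{\sc Theorem}[section]
\newtheorem{prop}[theo]{\sc Proposition}
\newtheorem{lemm}[theo]{\sc Lemma}
\newtheorem{rema}[theo]{\sc Remark}
\newenvironment{demo}{\noindent{\it Proof.}\ }{\hfill$\square$\par\medskip}

\newcommand{\C}{\mathbf{C}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\D}{\mathcal{D}}

\begin{document}

\begin{center}
{\Large\bf PARTIAL FRACTIONS AND\\[1mm]
THE BERNSTEIN POLYNOMIAL\\[2mm]
OF A PLANE CURVE GERM}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\noindent{\sc Abstract.}
Let $f$ define a reduced germ of plane curve. Brian\c con, Maisonobe and
Torrelli constructed an explicit multiple of the Bernstein polynomial of $f$
which depends only on the topological type of the germ. We deduce their
theorem from two partial fraction identities for the elements $f^s/(y-a_i)$,
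where the $a_i$ are the Puiseux roots of $f$. The proof is constructive, needs
no division by the Jacobian ideal, and gives a functional equation for a
divisor of their polynomial.

\section*{Introduction}

Let $f=\prod_{i=1}^n(y-a_i)\in\C\{x\}[y]$ be a reduced distinguished
polynomial, factored over the Puiseux series. Its Bernstein polynomial is the
monic generator of the ideal of those $B(s)\in\C[s]$ for which there is an
equation
\[
B(s)f^s=P\cdot f^{s+1},
\]
with $P$ a germ of differential operator depending polynomially on $s$. From
the orders of contact of the $a_i$, J.~Brian\c con, Ph.~Maisonobe and
T.~Torrelli form a symmetric matrix, the \emph{magic matrix}, and three
polynomials $M^A$, $M^B$, $M^C$. They prove that $(s+1)M^AM^BM^C$ lies in this
ideal, and that it depends only on the topological type when $n$ is the
multiplicity of $f$ \cite[Th\'eor\`eme 3.6]{BMT}. We give a short proof of this
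result, which shows in addition that one linear factor of $M^B$ is enough
(Theorem~\ref{main}).

\medskip

The proof in \cite{BMT} first solves $uf'_x+vf'_y=wf$ and $uf'_x+vf'_y=w$, with
estimates, by inverting a matrix of Puiseux series on a hyperplane. It then
computes the graded part of the operator $w\mapsto -u'_x-v'_y$. Finally it
raises the weights of three classes of elements for two filtrations, two of the
classes feeding into each other.

Here we simply differentiate the $n$ elements $sf^s/(y-a_i)$. They satisfy a
closed system in which the magic matrix appears directly (Lemma~\ref{diff}), so
that no equation has to be solved and no matrix inverted. A second identity
passes from $s$ to $s+1$ (Lemma~\ref{contig}). To reach these elements from
$f^s$ we use the relation $\partial_x^kx^k\equiv k!$ modulo left multiples of
$x\partial_x$ (Lemma~\ref{start}). This removes the filtration by the Newton
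polygon altogether. What remains is one filtration, by powers of $x$, and one
lemma raising the weight, which is applied twice.

\medskip

Several ingredients come from earlier work. Raising weights is a classical
method, see \cite{BGMM}. The magic matrix, its spectrum and the use of the
Lagrange basis and of partial fractions in this problem are due to \cite{BMT};
our modules $E_r$ and $G$ are variants of their classes C and A. The two
identities are the differential and contiguity relations of the
Jordan--Pochhammer integrals (see \cite{Ao}, \cite{AK}), written before
integration in $y$. The formula for $\partial_x^kx^k$ is familiar from
Kashiwara's equivalence. Among related results, resolution of singularities
gives candidates for the roots of the Bernstein polynomial (M.~Kashiwara
\cite{K}, B.~Lichtin \cite{L}), M.~Saito \cite{Sa} bounds the roots and their
multiplicities by Hodge theory, and G.~Blanco \cite{Bl} finds roots common to a
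whole topological class. None of these results is assumed below. The functional
equation uses only the Newton--Puiseux theorem and the diagonalization of a
real symmetric matrix. Topological invariance rests, as in \cite{BMT}, on the
classical topological classification of plane curve germs.

\section{The magic matrix}

\subsection{Notation}\label{notation}

Throughout, $f\in\C\{x\}[y]$ is reduced and monic of degree $n\ge2$, with
$f(0,y)=y^n$. Let $d$ be the least common multiple of the degrees of its
irreducible factors. Put $R=\C\{x^{1/d}\}$ and $K=R[1/x]$, and let $\nu$ be the
valuation of $K$ with $\nu(x)=1$. By the Newton--Puiseux theorem,
$f=\prod_{i=1}^n(y-a_i)$ with distinct $a_i\in x^{1/d}R$. Set
\[
m_{i,j}=\nu(a_i-a_j),\quad m_i=\sum_{j\ne i}m_{i,j},\quad
\delta=\min_{i\ne j}m_{i,j},\quad \pi=\max_{i\ne j}\,(m_i+m_{i,j}).
\]
Thus $m_{i,i}=+\infty$, and $0<\delta<\pi$ lie in $\frac1d\N$. The \emph{magic
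matrix} $A$ acts on $\C^n$ by
\[
(Av)_i=\sum_{j\ne i}m_{i,j}\,(v_i-v_j).
\]
It is real and symmetric, hence diagonalizable. We write $\Lambda$ for the set
of its nonzero eigenvalues.

The change of coordinate $y\mapsto y-\frac1n\sum a_i$ affects none of these
data, so we assume that $\sum a_i=0$. Then $a_i=\frac1n\sum_j(a_i-a_j)$ has
valuation at least $\delta$. Let $\alpha_i$ be the coefficient of $x^\delta$ in
$a_i$, and $\alpha=(\alpha_1,\dots,\alpha_n)$. We have $\sum\alpha_i=0$, and
$m_{i,j}=\delta$ whenever $\alpha_i\ne\alpha_j$. Hence
$(A\alpha)_i=\delta\sum_j(\alpha_i-\alpha_j)$, that is,
\begin{equation}\label{alpha}
A\alpha=n\delta\,\alpha .
\end{equation}

\subsection{Eigenvalues and topological type}

The two statements of this paragraph are known (compare
\cite[Corollaire 1.18]{BMT}) and play no part in the construction of the
functional equation. We include proofs for completeness.

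\begin{lemm}\label{spec}
The elements of $\Lambda$ are the positive rational numbers
\[
\lambda_{i,j}=\sum_{k=1}^n\min(m_{i,k},m_{i,j}),\qquad i\ne j .
\]
\end{lemm}

\begin{demo}
Fix $i\ne j$, and put $t=m_{i,j}$ and $T=\{k\,;\ m_{i,k}\ge t\}$. The relation
$m_{k,l}>t$ is an equivalence relation, and $T$ is a union of at least two
classes. So the space $V_{i,j}$ of real vectors which are supported on $T$,
constant on the classes and of sum zero is not zero. Let $v\in V_{i,j}$. If
$k\notin T$, then $m_{k,l}=m_{k,i}$ for all $l\in T$, and $(Av)_k=0$. If
$k\in T$, then $\min(m_{k,l},t)=\min(m_{i,l},t)$ for all $l$, and
\[
(Av)_k=\sum_l\min(m_{i,l},t)(v_k-v_l)
=\lambda_{i,j}v_k-t\sum_{l\in T}v_l=\lambda_{i,j}v_k .
\]
Thus $\lambda_{i,j}\in\Lambda$.

Conversely, a real eigenvector $w$ for $\lambda\in\Lambda$ is not constant.
Choose $i,j$ with $w_i\ne w_j$ and $m_{i,j}$ maximal. Restricting $w$ to $T$,
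subtracting its mean there and extending by zero, we get $v\in V_{i,j}$ with
$\langle v,w\rangle=\langle v,v\rangle>0$. Since $A$ is symmetric,
$\lambda=\lambda_{i,j}$.
\end{demo}

\begin{prop}\label{top}
If $f$ has multiplicity $n$, then $n$, $d$, $\delta$, $\pi$, $\max_i m_i$ and
$\Lambda$ depend only on the topological type of the germ $f=0$.
\end{prop}

\begin{demo}
The embedded topological type determines, up to renumbering the branches, the
Puiseux characteristic $(\beta_0;\beta_1,\dots,\beta_g)$ of each branch and the
intersection number of any two branches (\cite{Z}, \cite[\S8.4]{BK}). By
hypothesis each branch is transverse to $x=0$, so its degree in $y$ is its
multiplicity $\beta_0$. This gives $n$ and $d$. For the other quantities it
suffices, by Lemma~\ref{spec}, to recover each row $(m_{i,k})_k$ up to order.

Let $a_i$ be a root of a branch $\Gamma$ with characteristic
$(\beta_0;\dots,\beta_g)$. The other roots of $\Gamma$ are the conjugates of
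$a_i$. They contribute the value $\beta_q/\beta_0$ exactly
$\gcd(\beta_0,\dots,\beta_{q-1})-\gcd(\beta_0,\dots,\beta_q)$ times, for
$1\le q\le g$. On another branch $\Gamma'$, choose a root $a_j$ with
$\kappa=m_{i,j}$ maximal. Then $m_{i,k}=\min(\kappa,m_{j,k})$ for all roots
$a_k$ of $\Gamma'$, and these $m_{j,k}$ are already known. The sum of these
minima is a strictly increasing function of $\kappa$ and equals
$(\Gamma\cdot\Gamma')/\beta_0$, which determines $\kappa$.
\end{demo}

\section{Two partial fraction identities}

\subsection{Preliminaries}

Let $\D=\C\{x\}[y]\langle\partial_x,\partial_y\rangle$, a subring of the ring
of germs of holomorphic differential operators. We compute in the
$\D[s]$-module $\mathcal N=K[y,1/f,s]f^s$. Put
\[
e_i=\frac{s\,f^s}{y-a_i},\qquad g_i=\frac{f^{s+1}}{y-a_i},\qquad
c_i=\frac1{f'_y(x,a_i)},
\]
so that $\nu(c_i)=-m_i$. Decomposition into partial fractions gives, for
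$i\ne j$,
\begin{equation}\label{pf}
\frac1f=\sum_{k=1}^n\frac{c_k}{y-a_k},\qquad
\frac{e_i}{y-a_j}=\frac{e_i-e_j}{a_i-a_j},\qquad
\frac{g_i}{y-a_j}=\frac{g_i-g_j}{a_i-a_j}.
\end{equation}

\subsection{Differentiation along a root}

\begin{lemm}\label{diff}
For $1\le i\le n$,
\[
(\partial_x+a_i'\,\partial_y)\,e_i
=s\sum_{j\ne i}\frac{a_i'-a_j'}{a_i-a_j}\,(e_i-e_j).
\]
\end{lemm}

\begin{demo}
The derivation $\partial_x+a_i'\partial_y$ sends $y-a_j$ to $a_i'-a_j'$, and in
particular kills $y-a_i$. The left side is therefore
$s\sum_{j\ne i}(a_i'-a_j')\,e_i/(y-a_j)$. Now use (\ref{pf}).
\end{demo}

\subsection{Passing from $s$ to $s+1$}

\begin{lemm}\label{contig}
For $1\le i\le n$,
\[
e_i=\partial_y(c_i\,g_i)
+\sum_{j\ne i}\frac{s\,c_j-(s+1)\,c_i}{a_i-a_j}\,(g_i-g_j).
\]
\end{lemm}

\begin{demo}
We have
\[
e_i=\frac{s\,g_i}{f}=s\sum_{j=1}^n\frac{c_j\,g_i}{y-a_j},\qquad
\partial_y\,g_i=\frac{s\,g_i}{y-a_i}+(s+1)\sum_{j\ne i}\frac{g_i}{y-a_j}.
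\]
The terms in $g_i/(y-a_i)$ cancel in $e_i-c_i\,\partial_yg_i$, and (\ref{pf})
applies to the others.
\end{demo}

\section{The functional equation}

\subsection{Preliminaries}

The letter $r$ always denotes an element of $\frac1d\N$, and $k,l$ denote
nonnegative integers. The polynomials of \cite[\S3.3]{BMT}, where the last
three carry the subscript \emph{gros}, are
\[
M_r(s)=\prod_{\lambda\in\Lambda}\Bigl(s+1+\frac{1+r}{\lambda}\Bigr),
\]
\[
M^A(s)=\prod_{0\le r<\pi}M_r(s),\qquad
M^C(s)=\prod_{\delta<r<\pi}M_r(s-1),
\]
\[
M^B(s)=\prod_{l\le n-2,\ \ k+l\delta<\max_i m_i}
\Bigl(s+\frac{k+1}{n\delta}+\frac{l+1}{n}\Bigr).
\]
We shall need only the factor of $M^B$ with $k=l=0$, namely
\[
L(s)=s+\frac{1+\delta}{n\delta}.
\]
Consider the following $\D[s]$-submodules of $\mathcal N$:
\[
E_r=\sum_{i=1}^n\D[s]\,(x^rR\,e_i),\qquad
G=\sum_{i=1}^n\D[s]\,(R\,g_i).
\]
The $E_r$ decrease as the weight $r$ increases. We have
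\begin{equation}\label{incl}
E_\pi\subset G\subset\D[s]\,(Rf^s).
\end{equation}
Indeed, the coefficients $c_i$, $c_i/(a_i-a_j)$ and $c_j/(a_i-a_j)$ in
Lemma~\ref{contig} have valuation at least $-\pi$. Multiplying that identity by
an element of $x^\pi R$, which commutes with $\partial_y$, gives the first
inclusion. The second holds because $f/(y-a_i)\in R[y]$.

\subsection{Raising the weight}

For $v\in\C^n$ we write $e(v)=\sum_i v_ie_i$.

\begin{lemm}\label{raise}
If $Av=\lambda v$, then $(\lambda s+r+1)\,x^re(v)\in E_{r+1/d}$. Consequently
\[
M_r(s-1)\,E_r\subset E_{r+1/d}.
\]
\end{lemm}

\begin{demo}
By Lemma~\ref{diff},
\[
\partial_x(x^{r+1}e_i)+\partial_y(x^{r+1}a_i'\,e_i)
=(r+1)\,x^re_i+s\,x^r\sum_{j\ne i}\frac{x(a_i'-a_j')}{a_i-a_j}\,(e_i-e_j).
\]
The left side lies in $E_{r+1/d}$, because $x$ and $xa_i'$ lie in $x^{1/d}R$.
On the right, $x(a_i'-a_j')/(a_i-a_j)\in m_{i,j}+x^{1/d}R$. Multiply by $v_i$
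and sum over $i$. Since $A$ is symmetric, we obtain
\[
(r+1)\,x^re(v)+s\,x^re(Av)\in E_{r+1/d},
\]
which is the first assertion.

As $v$ runs through a basis of eigenvectors of $A$, the $x^re(v)$ generate the
$\D[s]$-module $E_r/E_{r+1/d}$. Each polynomial $\lambda s+r+1$ divides
$M_r(s-1)$; for $\lambda=0$ it is a nonzero constant. As $s$ is central in
$\D[s]$, the second assertion follows.
\end{demo}

\begin{lemm}\label{start}
We have $L(s)f^s\in E_{\delta+1/d}+G$.
\end{lemm}

\begin{demo}
Take an integer $k\ge\pi$. By (\ref{pf}), $x^kf^s=\sum_i x^kc_i\,g_i\in G$. In
$\D$ we have
\[
\partial_x^k\,x^k=(x\partial_x+1)\cdots(x\partial_x+k)=k!+Q\,x\partial_x
\]
for some $Q\in\D$. Hence $k!\,f^s\equiv Q\,(-x\partial_xf^s)$ modulo $G$.
Moreover
\[
-x\partial_xf^s=\sum_i xa_i'\,e_i\equiv\delta\,x^\delta e(\alpha)
\pmod{E_{\delta+1/d}}.
\]
By (\ref{alpha}) and Lemma~\ref{raise}, multiplication by
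$n\delta s+\delta+1=n\delta L(s)$ sends this element into $E_{\delta+1/d}$.
\end{demo}

\subsection{The main result}

\begin{theo}\label{main}
Let $f\in\C\{x\}[y]$ be a reduced distinguished polynomial of degree $n\ge2$.
There is an operator $P\in\D[s]$ such that
\[
(s+1)\,M^A(s)\,L(s)\,M^C(s)\,f^s=P\cdot f^{s+1}.
\]
In particular, the Bernstein polynomial of $f$ divides $(s+1)M^ALM^C$, and
hence $(s+1)M^AM^BM^C$. If $f$ has multiplicity $n$, both multiples depend only
on the topological type of the germ $f=0$.
\end{theo}

\begin{demo}
Start from Lemma~\ref{start} and apply Lemma~\ref{raise} for $\delta<r<\pi$.
With (\ref{incl}) this gives
\begin{equation}\label{first}
M^C(s)\,L(s)\,f^s\in E_\pi+G=G .
\end{equation}
Applying Lemma~\ref{raise} for $0\le r<\pi$, and (\ref{incl}) again, we also get
\[
M^A(s-1)\,E_0\subset E_\pi\subset\D[s]\,(Rf^s).
\]
The shift $h(s)f^s\mapsto h(s+1)f^{s+1}$ of $\mathcal N$ commutes with the
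actions of $\D$ and of $K$, changes $s$ into $s+1$, and sends $e_i$ to
$(s+1)g_i$. It therefore turns the last inclusion into
\begin{equation}\label{second}
(s+1)\,M^A(s)\,G\subset\D[s]\,(Rf^{s+1}).
\end{equation}
Since $R=\bigoplus_{k=0}^{d-1}\C\{x\}\,x^{k/d}$, it follows from (\ref{first})
and (\ref{second}) that
\[
(s+1)\,M^A(s)\,L(s)\,M^C(s)\,f^s=\sum_{k=0}^{d-1}P_k\cdot(x^{k/d}f^{s+1}),
\qquad P_k\in\D[s].
\]
Now $f$ has its coefficients in $\C\{x\}$, so $\mathcal N$ is the direct sum of
the $\D[s]$-submodules $x^{k/d}\,\C\{x\}[1/x,y,1/f,s]f^s$, $0\le k<d$. The
component $k=0$ of the last equality is the required equation, with $P=P_0$.
The assertion on the topological type follows from Proposition~\ref{top}.
\end{demo}

\begin{rema}{\em
Every inclusion above comes from a displayed identity, so $P$ is obtained from
the $a_i$ and a basis of eigenvectors of $A$ by finitely many substitutions.
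The existence of a nonzero Bernstein polynomial was not assumed. For reduced
plane curve germs it follows from the theorem, and so, by Lemma~\ref{spec},
does the fact that its roots are negative rational numbers.}
\end{rema}

\end{document}
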